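# Stability of planar rarefaction waves without smoothing the wave

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Li and Wang on the asymptotic stability of planar rarefaction waves for the isentropic compressible Navier–Stokes equations on $\mathbb R\times\mathbb T$. We compare the solution with the exact Lipschitz wave in $L^2$, and we estimate derivatives of the solution itself rather than of the perturbation. One integration by parts links the two estimates. No approximate wave is constructed.

## 1. The theorem and what is new

On $\Omega=\mathbb R\times\mathbb T$, with coordinates $(x,y)$ and $\mathbb T=\mathbb R/\mathbb Z$, consider

$$
\rho_t+\operatorname{div}(\rho u)=0,\qquad \rho(u_t+u\cdot\nabla u)+\nabla p=Lu:=\mu\Delta u+(\mu+\lambda)\nabla\operatorname{div}u. \tag{1}
$$

Here $u=(u_1,u_2)$ and $p=\rho^\gamma/\gamma$. The constants satisfy $\gamma\ge1$, $\mu>0$, $\mu+\lambda\ge0$ and are fixed throughout. We write $V=(\rho,u)$ and $\|\cdot\|=\|\cdot\|_{L^2(\Omega)}$. Unmarked integrals are over $\Omega$. Put

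$$
\theta=\frac{\gamma-1}2,\qquad s=s(\rho)=\int_1^\rho r^{\theta-1}\,dr,\qquad c=\sqrt{p'(\rho)}=\rho^\theta=1+\theta s .
$$

Two states $V_\pm=(\rho_\pm,u_\pm,0)$ with $\rho_\pm>0$ are joined by a 2-rarefaction wave if

$$
u_+-s(\rho_+)=u_--s(\rho_-)\quad\text{and}\quad w_-<w_+,\qquad\text{where } w_\pm=u_\pm+\rho_\pm^\theta .
$$

The wave is the solution $V^r(x/t)$ of the Euler equations whose profile $V^r(\xi)=(\rho^r,u^r)(\xi)$ equals $V_-$ for $\xi\le w_-$, equals $V_+$ for $\xi\ge w_+$, and in between satisfies

$$
u_1^r-s(\rho^r)=u_--s(\rho_-),\qquad u_1^r+c(\rho^r)=\xi,\qquad u_2^r=0. \tag{2}
$$

At $t=0$, $V^r(x/t)$ means the step function $V_0^r$ equal to $V_\pm$ for $\pm x>0$.

**Theorem 1** (Li–Wang [LW, Theorem 1.1]). *For each $V_-$ there is $\epsilon_0>0$ with the following property. Suppose that $V_-$ and $V_+$ are joined by a 2-rarefaction wave and that*

$$
\|V_0-V_0^r\|^2+\|\nabla V_0\|_{H^1}^2+|V_+-V_-|^2<\epsilon_0^2 .
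$$

*Then (1) has a unique global solution with initial value $V_0$ in the class*

$$
V-V^r(x/t)\in C([0,\infty);L^2),\qquad \nabla V\in C([0,\infty);H^1),\qquad \nabla^3u\in L^2(0,\infty;L^2), \tag{3}
$$

*and $\sup_\Omega|V(t,x,y)-V^r(x/t)|\to0$ as $t\to\infty$.*

Our argument gives the following version, in which the wave need not be weak.

**Theorem 2.** *For each $K\ge1$ there is $\delta\in(0,1)$ with the following property. Suppose that the wave satisfies $K^{-1}\le\rho^r\le K$ and $|u^r|\le K$, and that for some $T\ge1/\delta$*

$$
\|V_0-V^r(x/T)\|+\|\nabla V_0\|_{H^1}\le\delta .
$$

*Then the conclusions of Theorem 1 hold.*

*Theorem 2 implies Theorem 1.* Each component of $V^r$ is monotone. So for $\epsilon_0\le1$ we can choose $K$, and hence $\delta$, depending only on $V_-$. Take $T=1/\delta$. The function $V^r(x/T)-V_0^r$ is bounded by $|V_+-V_-|$ and vanishes for $|x|>T\max|w_\pm|$. Its $L^2$ norm is therefore at most $C(K)T^{1/2}\epsilon_0$, and Theorem 2 applies when $\epsilon_0$ is small. ∎

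### Earlier work

Matsumura and Nishihara [MN1, MN2] proved stability in one dimension, and Xin [X] treated planar waves for scalar equations. After [LW], Li, Wang and Wang [LWW] treated the heat-conducting system on $\mathbb R\times\mathbb T^2$, including strong waves that start from a slowly varying profile. Later papers cover periodic perturbations [HXY], composite waves for strictly parabolic systems [Me], and the whole space with decay rates [DHLX].

These proofs replace the wave by a smooth profile built from Burgers' equation and estimate derivatives of the perturbation. The simplest earlier proof of Theorem 1 that I know is that of [LW], whose scheme is also followed in [LWW]. It uses decay estimates for three derivatives of the smooth profile, an entropy estimate, and four further energy estimates. Two of these rest on a cancellation between the mass equation and the viscous terms. In the four estimates, 58 error terms are bounded one by one, and five more groups of terms are left to the reader.

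### What is new

The contribution of this paper is the proof. It removes three parts of the earlier argument.

1. **The smooth profile.** We use the exact wave, shifted in time. Its velocity gradient is constant in the fan, so the viscous error in the entropy estimate consists of two boundary terms (Lemma 3).
2. **The differentiated perturbation equations.** A single inequality controls all the derivatives of the solution that we need, and the wave does not appear in it (Lemma 4).
3. **The first-order density estimate and the cancellation.** Each cubic term at first order contains a factor $\nabla u$. Together with inequality (14), this makes a space-time $L^2$ bound on the gradient of the density perturbation unnecessary.

The individual tools are classical. Relative entropy is due to Dafermos [Da] and DiPerna [Di]. It was applied to the exact wave in [CC, FK] to prove uniqueness for the Euler equations, and in [FN] for the inviscid limit. The last step of Lemma 3 follows the treatment of the viscous error in [MN1, LW]. The symmetrizing variable $s$ is that of [MUK], and the cross term in Lemma 4 is the device of Matsumura–Nishida [MNi] and Kawashima [Ka]. Energies containing only derivatives, combined with interpolation, are used near constant states in [GW].

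Like [LW], we use standard local existence. Its proof, which [LW] omits, is given in the appendix.

## 2. Preliminaries

In Sections 2–5, the constants $C$ depend only on $\gamma,\mu,\lambda,K$, and $T\ge1$.

**Local solutions.** Fix a smooth function $V_*(x)=(\rho_*,u_*)$ with $\rho_*>0$ that equals $V_\pm$ for $\pm x\ge1$. A *strong solution* on $[0,t_1]$ is a solution of (1) with

$$
V-V_*\in C([0,t_1];H^2),\qquad u-u_*\in L^2(0,t_1;H^3),\qquad \inf\rho>0 .
$$

The local theory states the following.

> Strong solutions are determined by their initial values. If $\|V_0-V_*\|_{H^2}\le B$ and $\rho_0\ge1/B$, a strong solution exists for a time $t_1>0$ depending only on $B$ and $V_*$.

**Symmetric form.** Let $U=(s,u)$, $D_t=\partial_t+u\cdot\nabla$ and $b=1/\rho$. Then (1) becomes

$$
D_ts+c\operatorname{div}u=0,\qquad D_tu+c\nabla s=bLu,\qquad c=1+\theta s. \tag{4}
$$

**The wave.** Let $\tau=t+T$. A bar denotes evaluation on $\bar V=V^r(x/\tau)$, which is a Lipschitz solution of the Euler equations for $t\ge0$. By (2),

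$$
\partial_x\bar s=\partial_x\bar u_1=\frac1{(1+\theta)\tau}\,\mathbf 1_{\{w_-\tau<x<w_+\tau\}} . \tag{5}
$$

In particular, $\|\nabla\bar U\|_{L^\infty}\le C\tau^{-1}$ and $\|\nabla\bar U\|+\|\nabla\bar U\|_{L^4}\le C\tau^{-1/2}$.

**Norms.** Put $W=U-\bar U$ and $\psi=u-\bar u$. Define $N,M,G\ge0$ by

$$
N^2=\|\nabla U\|^2+\|\nabla^2U\|^2,\qquad M^2=\|W\|^2+N^2,\qquad G^2=\|\nabla^2U\|^2+\|\nabla^3u\|^2 .
$$

For a strong solution, $M$ and $N$ are continuous in time. Neither $N$ nor $G$ involves the wave.

**Inequalities.** We use the embeddings $H^1\subset L^4$ and $H^2\subset L^\infty$, and the identity $\|\Delta f\|=\|\nabla^2f\|$ for $\nabla f\in H^1$. For $f\in H^1$, integrating $\partial_x|f|^2$ gives

$$
\sup_x\Big|\int_{\mathbb T}f(x,y)\,dy\Big|^2\le2\|f\|\,\|\nabla f\| . \tag{6}
$$

By Morrey's inequality, $f$ differs from its mean in $y$ by at most $C\|\nabla f\|_{L^4}$. Hence

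$$
\|f\|_{L^\infty}^2\le C\big(\|f\|\,\|\nabla f\|+\|\nabla f\|_{L^4}^2\big). \tag{7}
$$

Taking $f=W$ and using (5), we obtain

$$
\|W\|_{L^\infty}^2\le C(M+\tau^{-1/2})(N+\tau^{-1/2}). \tag{8}
$$

The next two lemmas concern a strong solution on $[0,t_1]$ that satisfies

$$
(2K)^{-1}\le\rho\le2K,\qquad |u|\le2K. \tag{9}
$$

## 3. Relative entropy with the exact wave

**Lemma 3.** *If (9) holds and $M\le1$ on $[0,t_1]$, then for $t\le t_1$*

$$
\|W(t)\|^2+\int_0^t\|\nabla\psi\|^2\,dt'\le C\big(\|W(0)\|^2+T^{-1/3}\big).
$$

*Proof.* Let $h(\rho)=\int_1^\rho p'(r)\,dr/r$, and put

$$
\Pi=\int_{\bar\rho}^{\rho}\big(h(r)-\bar h\big)\,dr=\rho(h-\bar h)-(p-\bar p),\qquad \eta=\tfrac12\rho|\psi|^2+\Pi .
$$

By (9), $C^{-1}|W|^2\le\eta\le C|W|^2$. Equations (1) and the Euler equations for $\bar V$ give

$$
\rho D_t\psi=Lu-\rho\nabla(h-\bar h)-\rho\,\psi\cdot\nabla\bar u,\qquad D_t\bar h=\psi\cdot\nabla\bar h-p'(\bar\rho)\,\partial_x\bar u_1 .
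$$

We also have $\rho\nabla(h-\bar h)=\nabla(p-\bar p)-(\rho-\bar\rho)\nabla\bar h$ and $D_t\Pi=(h-\bar h)D_t\rho-(\rho-\bar\rho)D_t\bar h$. Therefore

$$
\begin{aligned}
\partial_t(\tfrac12\rho|\psi|^2)+\operatorname{div}(\tfrac12\rho|\psi|^2u)&=\psi\cdot Lu-\psi\cdot\nabla(p-\bar p)+(\rho-\bar\rho)\,\psi\cdot\nabla\bar h-\rho\psi_1^2\,\partial_x\bar u_1,\\
\partial_t\Pi+\operatorname{div}(\Pi u)&=-(p-\bar p)\operatorname{div}u-(\rho-\bar\rho)\big(\psi\cdot\nabla\bar h-p'(\bar\rho)\,\partial_x\bar u_1\big).
\end{aligned}
$$

Their sum is

$$
\eta_t+\operatorname{div}\big(\eta u+(p-\bar p)\psi\big)+\partial_x\bar u_1\big[\rho\psi_1^2+p-\bar p-p'(\bar\rho)(\rho-\bar\rho)\big]=\psi\cdot Lu .
$$

Only first derivatives of $\bar V$ were used. Both $\eta$ and the flux belong to $W^{1,1}((0,t_1)\times\Omega)$, so we may integrate over $\Omega$. The term with the bracket is nonnegative, because $\partial_x\bar u_1\ge0$ and $p$ is convex. We discard it. Integrating $\psi\cdot Lu$ by parts and using $\int_{\mathbb T}\partial_y\psi_2\,dy=0$, we get

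$$
\frac d{dt}\int\eta+\mu\|\nabla\psi\|^2\le-(2\mu+\lambda)\int\partial_x\bar u_1\,\partial_x\psi_1
=-\frac{2\mu+\lambda}{(1+\theta)\tau}\Big[\int_{\mathbb T}\psi_1\,dy\Big]_{x=w_-\tau}^{x=w_+\tau},
$$

where the equality comes from (5). By (6), the bound $\|\psi\|\le1$ and Young's inequality, the right side is at most

$$
C\tau^{-1}\|\nabla\psi\|^{1/2}\le\tfrac\mu2\|\nabla\psi\|^2+C\tau^{-4/3}.
$$

Integration in time proves the lemma. ∎

## 4. A derivative estimate with no wave in it

**Lemma 4.** *There are $\kappa,a>0$, depending only on $\gamma,\mu,\lambda,K$, such that under (9) the energy*

$$
E=\tfrac12N^2+\kappa\int\operatorname{div}u\,\Delta s
$$

*is absolutely continuous, satisfies $N^2/4\le E\le N^2$, and obeys*

$$
E'+aG^2\le C\big(I+N^4+N^2G^2\big),\qquad\text{where } I=\int|\nabla u|\,|\nabla U|^2 .
$$

*Proof.* Write $G^2=X^2+Y^2$, with $X=\|\nabla^2u\|_{H^1}$ and $Y=\|\nabla^2s\|$. By (9), there is a constant $a_0>0$ with $\mu b\ge a_0$ and $c\ge a_0$. All nonlinear errors other than $I$ will be bounded by means of

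$$
Q=|\nabla U|^2+|\nabla U|\,|\nabla^2u|+|\nabla u|\,|\nabla^2U| .
$$

The Sobolev embeddings give $\|\nabla U\|_{L^4}\le CN$, $\|\nabla^2u\|_{L^4}\le CG$ and $\|\nabla u\|_{L^\infty}\le C(N+G)$. Since $\|\nabla^2U\|\le\min(N,G)$, it follows that

$$
\|Q\|\le C(N^2+NG). \tag{10}
$$

*Step 1: dissipation for $u$.* Let $\partial$ be a spatial derivative of order $k\in\{1,2\}$, so that $\partial=\partial_j$ or $\partial=\partial_i\partial_j$. Applying it to (4) gives

$$
D_t\partial s+c\operatorname{div}\partial u=f,\qquad D_t\partial u+c\nabla\partial s=g+\partial(bLu),
$$

with the commutators

$$
f=-[\partial,u\cdot\nabla]s-[\partial,c]\operatorname{div}u,\qquad g=-[\partial,u\cdot\nabla]u-[\partial,c]\nabla s .
$$

Since $c$ is affine in $s$ and $k\le2$, Leibniz' rule yields

$$
|f|\le C\big(|\nabla u|\,|\nabla^ks|+|\nabla s|\,|\nabla^ku|\big),\qquad |g|\le C|\nabla U|\,|\nabla^kU| .
$$

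Test the two equations with $\partial s$ and $\partial u$. The terms containing $c$ combine into $c\operatorname{div}(\partial s\,\partial u)$, so

$$
\frac12\frac d{dt}\|\partial U\|^2=\int\Big(\tfrac12|\partial U|^2\operatorname{div}u+\theta\,\partial s\,\nabla s\cdot\partial u+f\,\partial s+g\cdot\partial u\Big)+\langle\partial(bLu),\partial u\rangle .
$$

The integrand is bounded by $C\big(|\nabla u|\,|\nabla^kU|+|\nabla U|\,|\nabla^ku|\big)|\nabla^kU|$. Its integral is thus at most $CI$ if $k=1$, and at most $C\|Q\|G$ if $k=2$.

For the viscous term, write

$$
\begin{aligned}
\partial_j(bLu)&=bL\partial_ju+(\partial_jb)Lu,\\
\partial_i\partial_j(bLu)&=bL\partial_i\partial_ju+(\partial_ib)L\partial_ju+\partial_i\big((\partial_jb)Lu\big).
\end{aligned}
$$

Pair with $\partial u$. Integrate by parts once in the term $bL\partial u$, and once in the last term of the second line. Since $\mu+\lambda\ge0$, we get

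$$
\langle\partial(bLu),\partial u\rangle\le-a_0\|\nabla\partial u\|^2+C\int|\nabla b|\,|\nabla^ku|\,|\nabla^{k+1}u| . \tag{11}
$$

As $|\nabla b|\le C|\nabla s|$, the last integral is at most $C\|Q\|G$. Summing over all $\partial_j$ and all $\partial_i\partial_j$ gives

$$
\tfrac12(N^2)'+a_0X^2\le CI+C\|Q\|G. \tag{12}
$$

*Step 2: dissipation for $s$.* Differentiating (4) once and using (9), we have pointwise

$$
|\operatorname{div}u_t+c\Delta s|\le C\big(|\nabla^2u|+|\nabla^3u|+Q\big),\qquad |\nabla s_t|\le C\big(|\nabla^2U|+Q\big).
$$

Since $\|\Delta s\|=Y$, it follows that

$$
\begin{aligned}
\frac d{dt}\int\operatorname{div}u\,\Delta s&=\int\operatorname{div}u_t\,\Delta s-\int\nabla\operatorname{div}u\cdot\nabla s_t\\
&\le-a_0Y^2+CXG+C\|Q\|G\\
&\le-\tfrac12a_0G^2+C_0X^2+C\|Q\|G .
\end{aligned} \tag{13}
$$

The last line uses $Y^2=G^2-X^2$ and Young's inequality.

*Step 3: the sum.* Choose $\kappa\in(0,1/4]$ with $\kappa C_0\le a_0$. Since $|\int\operatorname{div}u\,\Delta s|\le N^2$, we have $N^2/4\le E\le N^2$. Adding $\kappa$ times (13) to (12) gives

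$$
E'+\tfrac12\kappa a_0G^2\le CI+C\|Q\|G .
$$

Young's inequality and (10) now give the claim with $a=\kappa a_0/4$.

*Justification of the identities.* A strong solution has $U_t\in L^2_tH^1$. This justifies the identity in (13) and the case $k=1$ of Step 1.

For $k=2$, the function $\partial u$ lies in $L^2_tH^1$ and its time derivative lies in $L^2_tH^{-1}$, so its equation can be tested by duality. The function $\partial s\in C_tL^2$ solves a transport equation with source in $L^2_tL^2$, and $\nabla u\in L^2_tL^\infty$. Its energy identity follows by mollification and Friedrichs' commutator lemma (see [DL, Lemma II.1]). That lemma says that for standard mollifiers $J_\nu$, Lipschitz $u$ and $z\in L^2$, the norm $\|[J_\nu,u\cdot\nabla]z\|$ is at most $C\|\nabla u\|_{L^\infty}\|z\|$ and tends to zero as $\nu\to0$. ∎

## 5. Proof of Theorem 2

**Linking the two lemmas.** Since $W\in H^1$, one integration by parts gives

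$$
\|\nabla U\|^2=\int\nabla U:\nabla\bar U-\int W\cdot\Delta U .
$$

Hence $\|\nabla U\|^2\le\|\nabla\bar U\|^2+2\|W\|\,\|\nabla^2U\|$. Also $\|\nabla^2U\|^2\le MG$. By (5) we obtain $N^2\le C\tau^{-1}+3MG$, and so

$$
N^4\le C\big(\tau^{-2}+M^2G^2\big). \tag{14}
$$

Next, splitting $\nabla u=\nabla\bar u+\nabla\psi$ gives

$$
I\le C\tau^{-1}\|\nabla U\|^2+\|\nabla\psi\|\,\|\nabla U\|_{L^4}^2\le C\big(\tau^{-2}+\|\nabla\psi\|^2+N^4\big).
$$

Whenever (9) holds, Lemma 4 therefore yields

$$
E'+aG^2\le C\big(\tau^{-2}+\|\nabla\psi\|^2\big)+C_1M^2G^2 . \tag{15}
$$

Fix $\varepsilon\in(0,1]$ so small that $C_1\varepsilon^2\le a/2$ and that the conditions $M\le\varepsilon$ and $T\ge\varepsilon^{-2}$ imply (9). The latter is possible by (8). We require $\delta\le\varepsilon^2$, so that $T\ge\varepsilon^{-2}$.

On any interval $[0,t]$ where $M\le\varepsilon$, the last term of (15) is absorbed on the left. Integrating (15) and using Lemma 3, we find

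$$
M(t)^2+\int_0^t\big(\|\nabla\psi\|^2+G^2\big)\,dt'\le C\big(M(0)^2+T^{-1/3}\big). \tag{16}
$$

**Global existence.** By (7) and the hypothesis, $\|V_0-\bar V(0)\|_{L^\infty}\le C\delta^{1/2}$. For small $\delta$ the initial value thus satisfies (9), and a local strong solution exists. The chain rule, with $|\nabla^2s|\le C(|\nabla^2\rho|+|\nabla\rho|^2)$, gives $M(0)\le C\delta$.

Choose $\delta$ so small that $M(0)<\varepsilon$ and the right side of (16) is at most $\varepsilon^2/4$. By continuity, $M$ never reaches $\varepsilon$. Hence (9) and (16) hold as long as the solution exists. They bound $1/\rho$ and $\|V-V_*\|_{H^2}$ on bounded time intervals, so the solution is global by the local theory.

**Regularity and uniqueness.** By (16), $\nabla^3u\in L^2(0,\infty;L^2)$. By dominated convergence, $t\mapsto V^r(x/t)-V_*$ is continuous from $[0,\infty)$ to $L^2$. Thus the solution belongs to the class (3).

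Conversely, any solution in the class (3) has $\nabla u\in L^1_{\rm loc}([0,\infty);L^\infty)$. Integrating the mass equation along particle paths shows that its density has a positive lower bound on bounded time intervals. It is therefore a strong solution, and it coincides with ours.

**Convergence.** By (14) and (16),

$$
\int_0^\infty E^2\,dt\le\int_0^\infty N^4\,dt<\infty ,
$$

so $E(t_n)\to0$ along some sequence $t_n\to\infty$. By (15) and (16),

$$
\sup_{t\ge t_n}E(t)\le E(t_n)+C\int_{t_n}^\infty\big(\tau^{-2}+\|\nabla\psi\|^2\big)\,dt\longrightarrow0 .
$$

Thus $N(t)\to0$. Now (8) gives $\|W(t)\|_{L^\infty}\to0$, and then (9) gives $\|V-\bar V\|_{L^\infty}\to0$. Finally, $|\partial_\tau V^r(x/\tau)|\le C/\tau$ for almost every $\tau>0$, so

$$
|V^r(x/(t+T))-V^r(x/t)|\le CT/t .
$$

Hence $\sup_\Omega|V-V^r(x/t)|\to0$. This proves Theorem 2, and with it Theorem 1. ∎

**Remark.** The proof works unchanged on $\mathbb R\times\mathbb T^2$, since all the embeddings used hold in dimension three. It also covers a 1-rarefaction followed by a 2-rarefaction, with no vacuum between them. That Riemann solution is again an exact Lipschitz solution, and $|\partial_x\bar s|=\partial_x\bar u_1$ is given by (5) with two intervals in place of one. The only change is that Lemma 3 has four boundary terms. No wave interaction estimate is needed.

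## Appendix. Local existence and uniqueness

This is the usual contraction argument; compare [So]. Here constants may depend on $V_*$ and $B$. Only those written $C_R$ depend on the radius $R$ below. Time norms are taken over $(0,t_1)$, with $t_1+R\sqrt{t_1}\le1$.

Let $\mathcal B$ be the set of vector fields $v$ with $\|v-u_*\|_{L^\infty H^2\cap L^2H^3}\le R$. By weak compactness, $\mathcal B$ is complete for the metric of $Z=L^\infty L^2\cap L^2H^1$. Given $v\in\mathcal B$, solve the linear problems

$$
\sigma_t+v\cdot\nabla\sigma=-\operatorname{div}v,\qquad u_t-bLu=F:=-v\cdot\nabla v-\nabla h(e^\sigma),
$$

where $b=e^{-\sigma}$, $\sigma(0)=\log\rho_0$ and $u(0)=u_0$. A fixed point of $v\mapsto u$ solves (1) with $\rho=e^\sigma$.

*The map preserves $\mathcal B$.* The first equation is solved by characteristics. The function $z=\sigma-\log\rho_*$ lies in $C_tH^2$ and obeys the linear transport estimate

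$$
\frac d{dt}\|z\|_{H^2}\le C\big(1+\|v-u_*\|_{H^3}\big)\big(1+\|z\|_{H^2}\big).
$$

Thus $\|z\|_{L^\infty H^2}\le C$. It follows that $C^{-1}\le b\le C$, $\|\nabla b\|_{L^\infty L^4}\le C$ and $\|F+bLu_*\|_{L^\infty H^1}\le C_R$.

For the second equation, apply the computation (11) to $u-u_*$ with $k=0,1,2$. Its error terms are handled by the inequality $\|f\|_{L^4}\le\nu\|\nabla f\|+C_\nu\|f\|$ with $\nu$ small. Gronwall's inequality gives

$$
\|u-u_*\|_{L^\infty H^2\cap L^2H^3}\le C_2\big(\|u_0-u_*\|_{H^2}+\|F+bLu_*\|_{L^2H^1}\big)\le C_2\big(B+C_R\sqrt{t_1}\big).
$$

This linear estimate holds uniformly for the coefficients $1-r+rb$, $0\le r\le1$, and the case $r=0$ is solved by Fourier transform. The method of continuity therefore gives a unique solution with $u-u_*\in L^2_tH^3\cap H^1_tH^1\subset C_tH^2$. If $R=C_2(B+1)$ and $t_1$ is small, then $u\in\mathcal B$.

*The map is a contraction.* Take $v,v'\in\mathcal B$, with corresponding solutions $(\sigma,u)$ and $(\sigma',u')$, and denote differences by hats. Then

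$$
\hat\sigma_t+v\cdot\nabla\hat\sigma=-\operatorname{div}\hat v-\hat v\cdot\nabla\sigma',\qquad \hat u_t-bL\hat u=\hat bLu'+\hat F .
$$

The first equation gives $\|\hat\sigma\|_{L^\infty L^2}\le C_R\sqrt{t_1}\,\|\hat v\|_Z$. Using $L^{4/3}\subset H^{-1}$ and $v\cdot\nabla\hat v=\sum_j\partial_j(v_j\hat v)-\hat v\operatorname{div}v$, we have

$$
\|\hat bLu'+\hat F\|_{H^{-1}}\le C_R\big(\|\hat\sigma\|\,(1+\|Lu'\|_{L^4})+\|\hat v\|\big).
$$

The $L^2$ energy estimate for $\hat u$ now yields $\|\hat u\|_Z\le C_R\sqrt{t_1}\,\|\hat v\|_Z$. For small $t_1$ the map is a contraction, and its fixed point is a strong solution. The same difference estimate, applied to two strong solutions on successive short intervals, proves uniqueness. ∎

## References

[CC] G.-Q. Chen, J. Chen, Stability of rarefaction waves and vacuum states for the multidimensional Euler equations, *J. Hyperbolic Differ. Equ.* 4 (2007).

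[Da] C. M. Dafermos, The second law of thermodynamics and stability, *Arch. Ration. Mech. Anal.* 70 (1979).

[DHLX] R.-J. Duan, F. Huang, R. Li, L. Xu, Nonlinear stability and time-decay rates of planar rarefaction waves for the full compressible Navier–Stokes–Fourier system in $\mathbb R^3$, arXiv:2611.10749.

[Di] R. J. DiPerna, Uniqueness of solutions to hyperbolic conservation laws, *Indiana Univ. Math. J.* 28 (1979).

[DL] R. J. DiPerna, P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, *Invent. Math.* 98 (1989).

[FK] E. Feireisl, O. Kreml, Uniqueness of rarefaction waves in multidimensional compressible Euler system, *J. Hyperbolic Differ. Equ.* 12 (2015); arXiv:1402.2526.

[FN] E. Feireisl, A. Novotný, Stability of planar rarefaction waves under general viscosity perturbation of the isentropic Euler system, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 38 (2021).

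[GW] Y. Guo, Y. Wang, Decay of dissipative equations and negative Sobolev spaces, *Comm. Partial Differential Equations* 37 (2012).

[HXY] F. Huang, L. Xu, Q. Yuan, Asymptotic stability of planar rarefaction waves under periodic perturbations for 3-d Navier–Stokes equations, *Adv. Math.* 404 (2022); arXiv:2012.13888.

[Ka] S. Kawashima, *Systems of a hyperbolic-parabolic composite type, with applications to the equations of magnetohydrodynamics*, thesis, Kyoto University, 1983.

[LW] L.-A. Li, Y. Wang, Stability of planar rarefaction wave to two-dimensional compressible Navier–Stokes equations, *SIAM J. Math. Anal.* 50 (2018); arXiv:1710.06063. Numbering and term counts refer to the arXiv version.

[LWW] L.-A. Li, T. Wang, Y. Wang, Stability of planar rarefaction wave to 3D full compressible Navier–Stokes equations, *Arch. Ration. Mech. Anal.* 230 (2018); arXiv:1801.05706.

[Me] J. Meng, Time-asymptotic stability of composite weak planar waves for a general $n\times n$ multi-D viscous system, arXiv:2501.14188.

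[MN1] A. Matsumura, K. Nishihara, Asymptotics toward the rarefaction waves of the solutions of a one-dimensional model system for compressible viscous gas, *Japan J. Appl. Math.* 3 (1986).

[MN2] A. Matsumura, K. Nishihara, Global stability of the rarefaction wave of a one-dimensional model system for compressible viscous gas, *Comm. Math. Phys.* 144 (1992).

[MNi] A. Matsumura, T. Nishida, The initial value problem for the equations of motion of viscous and heat-conductive gases, *J. Math. Kyoto Univ.* 20 (1980).

[MUK] T. Makino, S. Ukai, S. Kawashima, Sur la solution à support compact de l'équation d'Euler compressible, *Japan J. Appl. Math.* 3 (1986).

[So] V. A. Solonnikov, Solvability of the initial-boundary-value problem for the equations of motion of a viscous compressible fluid, *J. Soviet Math.* 14 (1980).

[X] Z. Xin, Asymptotic stability of planar rarefaction waves for viscous conservation laws in several dimensions, *Trans. Amer. Math. Soc.* 319 (1990).
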